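\documentclass[12pt]{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\bbr{\mathbb R}
\def\bbz{\mathbb Z}
\def\om{\omega}
\def\del{\delta}
\def\vp{\varphi}
\def\sig{\sigma}
\def\gam{\gamma}
\def\Gam{\Gamma}
\def\lam{\lambda}
\def\Lam{\Lambda}
\def\e{\varepsilon}
\def\E{\mathcal E}
\def\C{\mathcal C}
\def\dist{\operatorname{dist}}

\begin{document}

\title[The Radon transform with arbitrary weights]
{Norm inequalities for the Radon transform with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize all weights, and more generally all measures, for which the hyperplane Radon transform in $\bbr^n$ is bounded from a weighted $L^p$ space to $L^q$, where $1<p<q<3$. In the plane the endpoint $q=3$ is included. The criterion is a bound for the mass of tubes. It fails when $p=q$, and at $q=3$ when $n\ge3$. Trace inequalities for the dual transform and for the Funk transform follow.
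\end{abstract}

\maketitle

\section{Introduction}

The unweighted $L^p$-$L^q$ inequalities for the Radon and $k$-plane transforms were found by Oberlin and Stein \cite{OS}, Drury \cite{Dr} and Christ \cite{Ch1}. For radial power weights and $p=q$, Rubin \cite{Ru} computed the operator norms and asked how such inequalities are related to the $L^p$-$L^q$ theory. His method needs the weight to be radial and homogeneous.

For fractional integrals, by contrast, \emph{all} admissible weights are described by a condition on balls \cite{Ad,MW}. For the Radon transform, Gressman's testing theorem \cite{Gr} treats general continuous weights on the two scaling lines $p'=nq'$ and $q=np$. Off these lines, for $q>2$, the results on general measures that we know of give sufficient conditions only; see \cite{DOV,Li,Yi} and \cite{DO}.

Here we give a necessary and sufficient condition, in every dimension, on the whole region $1<p<q<3$. No regularity or symmetry of the weight is assumed. When $q>2$, balls have to be replaced by tubes.

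We now state the results. Let $n\ge2$. Hyperplanes $\{x:x\cdot\om=t\}$ are parameterized by $Z=S^{n-1}\times\bbr$ with the measure $d\om\,dt$, where $d\om$ is the invariant probability measure. If $\mu$ is a nonnegative Borel measure, $R\mu(\om,\cdot)$ denotes the density of the image of $\mu$ under $x\mapsto x\cdot\om$. We put $\|R\mu\|_q=\infty$ unless this density exists for almost all $\om$. For $d\mu=f\,dx$ we recover the usual Radon transform $Rf$.

A \emph{tube} $T$ is a solid ellipsoid with semiaxes $a,b,\dots,b$, where $a\ge b>0$, in any position. Put
\[
\vp(T)=a^{q-1}\quad(1<q\le2),\qquad \vp(T)=a\,b^{q-2}\quad(q\ge2).
\]

\begin{theorem}\label{main}
Let $1<p<q<3$, or let $n=2$ and $1<p<q=3$. Let $\sig$ be a locally finite Borel measure on $\bbr^n$. The inequality
\begin{equation}\label{ineq}
\|R(f\sig)\|_{q}\le \mathcal N\,\|f\|_{L^p(\sig)},\qquad f\ge0,
\end{equation}
holds with a finite constant $\mathcal N$ if and only if
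\begin{equation}\label{test}
[\sig]:=\sup_T\,\sig(T)^{1/p'}\vp(T)^{-1/q}<\infty .
\end{equation}
The least $\mathcal N$ is comparable to $[\sig]$, with constants depending only on $n,p,q$.
\end{theorem}

Take $d\sig=w^{-p'}dx$. For $q\ge2$ in the above range, the theorem says that $\|Rf\|_q\le C\|wf\|_p$ if and only if
\[
\Big(\int_T w^{-p'}dx\Big)^{1/p'}\le C'(a\,b^{q-2})^{1/q}\quad\text{for all tubes }T.
\]
Singular measures are allowed too. If $\nu$ is a measure on $\bbr$ with $\nu(I)\le|I|^\alpha$ for all intervals $I$, where $1/2<\alpha\le1$, then $(\nu\times\nu)(T)\le C(ab)^\alpha$. Hence \eqref{ineq} holds for $\sig=\nu\times\nu$ with $q=3$ and $p'=3\alpha$. The case $\alpha=1$ is the planar Oberlin--Stein inequality.

Theorem \ref{main} is derived from an estimate at a fixed scale. Let $B$ be the closed unit ball, let $|\mu|$ be the total mass of $\mu$, and put
\[
S_\del\mu(\om,t)=(2\del)^{-1}\mu\{x:|x\cdot\om-t|\le\del\}.
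\]

\begin{theorem}\label{scale}
Let $q=s+1\ge2$, with $q\le3$ if $n\ge3$, and put
\[
\psi(T)=a^{\max(1/s,\,1-1/s)}\,b^{1-1/s}.
\]
Let $0<\del\le1$. If $\mu$ is supported in $B$ and $\mu(T)\le K\psi(T)$ for all tubes with $b\ge\del$, then for every $\e>0$,
\begin{equation}\label{lossy}
\|S_\del\mu\|_q^q\le C_{n,q,\e}\,\del^{-\e}K^s|\mu| .
\end{equation}
\end{theorem}

The restrictions on the exponents in Theorem \ref{main} cannot be dropped.

\begin{theorem}\label{sharp}
There is no bound $\mathcal N\le C[\sig]$ in any of the following cases:
\begin{itemize}
\item[(a)] $n\ge2$ and $1<p=q\le3$;
\item[(b)] $n\ge3$, $q\ge3$ and $q/2\le p<q$;
\item[(c)] $n=2$, $q$ is sufficiently large, and $63q/64<p<q$.
\end{itemize}
\end{theorem}

Thus, for $n\ge3$, the tube criterion is valid for all $p\in(1,q)$ exactly when $q<3$.

The one deep result we use is the planar two-ends Furstenberg estimate of Wang and Wu \cite{WW}, which rests on \cite{OSh,RW}. The closest earlier work is that of Demeter and O'Regan \cite{DO}. They deduced from \cite{WW} an incidence bound under a non-concentration condition on rectangles. The case $n=2$, $q=3$ of Theorem \ref{scale} is in substance theirs, and the other planar cases are close to it.

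Two steps are new: the passage to higher dimensions in Section 3, and the removal of the factor $\del^{-\e}$, with no loss in the exponents, in Section 4. The first uses a broad--narrow dichotomy in the spirit of \cite{BG}. The second is related to the $\e$-removal of Tao \cite{Ta} and to the study of quasiextremals by Christ \cite{Ch2}.

\section{Preliminaries}

\noindent{\bf Notation.} Throughout, $s=q-1$. The letters $C,c$ denote positive constants depending only on the dimension and the Lebesgue exponents. Constants implied by $\lesssim$ may also depend on the small parameters $\e,\eta$ when these are present. We write $|G|$ for the measure of a subset of $Z$ or $S^{n-1}$. Directions are unit vectors up to sign.

A tube is written as $T=x_T+A(B)$, where $A$ is symmetric with eigenvalues $a,b,\dots,b$. Its axis has direction $e$, and $\rho T$ is its dilate about $x_T$. The half-width $h_T(\om)=|A\om|$ satisfies
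\[
\max(b,\,a|\om\cdot e|)\le h_T(\om)\le a|\om\cdot e|+b .
\]
For orthonormal vectors $e,e'$ and $u,u'>0$ we have
\begin{equation}\label{belts}
|\{\om:|\om\cdot e|\le u,\ |\om\cdot e'|\le u'\}|\lesssim\min(1,u)\min(1,u').
\end{equation}
This is also true for $n=2$, where the set is empty if $u,u'<1/2$.

\begin{lemma}\label{affine}
Let $T=x_T+A(B)$, $\Phi(x)=A^{-1}(x-x_T)$, and $\mu'=\Phi_*\mu$. Put $h=h_T(\om)$, $\om'=A\om/h$, $t'=(t-x_T\cdot\om)/h$. Then
\[
S_\del\mu(\om,t)=h^{-1}S_{\del/h}\mu'(\om',t'),\qquad
d\om'dt'=ab^{n-1}h^{-n-1}d\om\,dt ,
\]
and $R\mu(\om,t)=h^{-1}R\mu'(\om',t')$. For any tube $T'$, the set $\Phi^{-1}(T')$ lies in a tube $T''$ with
\[
b''\ge bb',\qquad \psi(T'')\le\psi(T)\psi(T').
\]
If $2\le q\le3$, then also $\vp(T'')\le\vp(T)\vp(T')$.
\end{lemma}

\begin{proof}
The identities follow from $x\cdot\om-t=h(\Phi(x)\cdot\om'-t')$ and $d\om'=(\det A)h^{-n}d\om$. Let $a'',b''$ be the two largest singular values of $AA'$. Then $a''\le aa'$, $a''b''\le ab\,a'b'$ and $b''\ge bb'$. Both $\psi$ and $\vp$ are products of nonnegative powers of $a$ and $ab$.
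\end{proof}

A \emph{$\del$-strip} of slope $v\in\del\bbz\cap[-1,1]$ is a set
\[
\{x\in\bbr^2:u\le x_2-vx_1<u+\del\},\qquad u\in\del\bbz .
\]
Let $S_v(x)$ be the $\del$-strip of slope $v$ containing $x$. A set $Y$ of slopes is \emph{$(\e,\eta)$-two-ends} if each interval of length $\del^\e$ contains at most $\del^\eta\#Y$ of its elements. The next statement is \cite[Theorem 1.5]{WW}, written for the dual lines $\{(v,x_2-vx_1):v\in\bbr\}$.

\begin{theorem}[Wang--Wu]\label{WW}
Let $1\le d<2$ and $0<\eta<\e<1$. Let $P$ be a $\del$-separated subset of the unit disc with at most $C(r/\del)^d$ points in each disc of radius $r\ge\del$. For $x\in P$, let $Y(x)$ be an $(\e,\eta)$-two-ends set of at least $k$ slopes, with at most $\varkappa(r/\del)^{2-d}$ elements in each interval of length $r\ge\del$. Then
\[
\#\{S_v(x):x\in P,\ v\in Y(x)\}\gtrsim\del^{2\e}\,\varkappa^{-1/2}\,\del^{d/2}k^{3/2}\,\#P .
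\]
\end{theorem}

We need a version for measures.

\begin{lemma}\label{WWm}
Let $s\ge2$, $d=2-2/s$, and $0<\eta<\e<1$. Let $X$ be a Borel subset of the unit disc such that $\mu(B(x,r))\le Kr^d$ for $x\in X$, $r\ge\del$. Suppose that $Y(x)$ is $(\e,\eta)$-two-ends and $k\le\#Y(x)<2k$ for each $x\in X$. Then
\[
\#\{S_v(x):x\in X,\ v\in Y(x)\}\gtrsim\del^{2\e+1/s-1}\,k^{1+1/s}K^{-1}\mu(X).
\]
\end{lemma}

\begin{proof}
Use nested grids of squares of sides $r=2^j\del\le1$. Choose a maximal set $P\subset X$ having at most $(r/\del)^d$ points in each square of side $r$. Every point of $X$ then lies in a square containing at least $\frac12(r/\del)^d$ points of $P$. The maximal such squares are disjoint, so $\mu(X)\lesssim K\del^d\#P$. Pass to a $\del$-separated subset of $P$ of comparable size. Since $\min(k,r/\del)\le k^{d-1}(r/\del)^{2-d}$, Theorem \ref{WW} applies with $\varkappa=2k^{d-1}$.
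\end{proof}

\section{Estimates at a fixed scale}

In this section $0<\del<1/2$ and $L=\log(1/\del)$.

\subsection{Preparations}

The first lemma says that a planar measure obeys the optimal bound once a few slopes have been discarded at each point.

\begin{lemma}\label{discard}
Let $s\ge2$, $d=2-2/s$, and $0<\eta<\e<1$. Let $\mu$ be a finite measure on the unit disc, and put $K(x)=\sup_{r\ge\del}r^{-d}\mu(B(x,r))$. There are sets $E(x)\subset\bbr$, depending measurably on $x$, each a union of $\lesssim\del^{-2\eta}$ intervals of length $\del^\e$, such that
\begin{equation}\label{sigma}
\sum_S m(S)^{s+1}\lesssim\del^{s-1-3s\e}\int K^s\,d\mu .
\end{equation}
Here $S$ runs over all $\del$-strips, and $m(S)=\mu\{x\in S:\ \mathrm{slope}(S)\notin E(x)\}$.
\end{lemma}

\begin{proof}
We may assume $|\mu|=1$, so that $1/4\le K\le\del^{-2}$ on the disc. We start with $E(x)=\emptyset$ and enlarge these sets in steps. Let $\Sigma$ be the current value of the sum in \eqref{sigma}. Initially $\Sigma\le3/\del$, and we stop if $\Sigma\le6\del^{s-1}$.

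Suppose $\Sigma>6\del^{s-1}$. The strips with $m(S)\le\del$ contribute at most $3\del^{s-1}$. Hence there are a number $w$ and a family $\mathcal S$ of strips with
\[
w\le m(S)<2w\quad(S\in\mathcal S),\qquad w^{s+1}\#\mathcal S\gtrsim\Sigma/L .
\]
Put $Y(x)=\{v\notin E(x):S_v(x)\in\mathcal S\}$. Then $\int\#Y\,d\mu\ge w\,\#\mathcal S$. So there are $k,K_0$ for which the set $X=\{k\le\#Y<2k,\ K_0\le K<2K_0\}$ satisfies
\begin{equation}\label{pig}
k\,\mu(X)\gtrsim w\,\#\mathcal S/L^2 .
\end{equation}

Assume first that $Y(x)$ is $(\e,\eta)$-two-ends on at least half of $X$, in the sense of $\mu$. Lemma \ref{WWm} and \eqref{pig} give $w^sk\lesssim L^{2s}\del^{s-1-2s\e}K_0^s$. Since $\Sigma\lesssim L^3w^sk\,\mu(X)$, inequality \eqref{sigma} holds and we stop.

Otherwise, at each $x\in X$ where $Y(x)$ is not two-ends, add to $E(x)$ an interval of length $\del^\e$ containing more than $\del^\eta k$ elements of $Y(x)$. By \eqref{pig}, the sum $\sum_{\mathcal S}m(S)$ drops by $\gtrsim\del^\eta w\,\#\mathcal S/L^2$. Since $u^{s+1}-v^{s+1}\ge u^s(u-v)$ for $u\ge v\ge0$, the sum $\Sigma$ drops by $\gtrsim\del^\eta\Sigma/L^3$. The process therefore ends after $\lesssim\del^{-\eta}L^4$ steps.
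\end{proof}

\begin{lemma}\label{narrow}
Let $\mu$ be as in Theorem \ref{scale}, with $K=1$. Let $0<\e<1/2$, $\beta=\del^{\e^2}$, and let $\del$ be small in terms of $\e$. One can assign to each $x\in B$, measurably, a set $\E(x)$ of $\lesssim\del^{-C\e^3}$ directions, and find $G\subset Z$ with
\begin{equation}\label{broad}
\int_G(S_\del\mu)^q\lesssim\del^{-C\e}|\mu| ,
\end{equation}
so that the following holds. For each $(\om,t)\notin G$ there is a line $\ell$, with direction $e$, such that $|\om\cdot e|\le C\beta$, and at least a quarter of the mass of the slab $\{|x\cdot\om-t|\le\del\}$ is carried by points $x$ with
\begin{equation}\label{near}
\dist(x,\ell)\le C\beta,\qquad \dist(e,\E(x))\le C\beta .
\end{equation}
\end{lemma}

\begin{proof}
We always apply Lemma \ref{discard} with $\eta=\e^3$.

Suppose first that $n=2$ and $s\ge2$. Apply that lemma twice, the second time with the coordinates interchanged; here $K(x)\le1$. Let $\E(x)$ consist of the directions given by the centers of the discarded intervals. In one of the two coordinate systems, the part of a slab inside $B$ is covered by $O(1)$ strips of one slope $v$, which is within $\del$ of the slope of the slab. Each strip is used for a set of $(\om,t)$ of measure $O(\del^2)$. Let $G$ be the set where at least half of the mass of the slab has $v\notin E(x)$. Then \eqref{sigma} gives \eqref{broad}. Off $G$ we take $\ell=\{x\cdot\om=t\}$.

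Now let $1\le s\le2$ and $n\ge2$. Since $\mu(B(x,r))\le r$ for $r\ge\del$,
\begin{equation}\label{pot}
\int\frac{d\mu(y)}{|x-y|+\del}\lesssim L .
\end{equation}

STEP 1. We construct $\E(x)$. Take an orthonormal basis $e_1,\dots,e_n$. For each $i$, choose $3n-5$ vectors $u\perp e_i$ of length $1/(2\sqrt n)$, any $n-1$ of which are linearly independent. Each pair $(i,u)$ defines a map $P(x)=(x\cdot e_i,\,x\cdot u)$ from $B$ to the unit disc. Put
\[
K_P(x)=\sup_{r\ge\del}r^{-1}\mu\{y:|P(y-x)|\le r\}.
\]
Rotate the whole system at random. By \eqref{belts}, the event $|P(z)|\le r$ has probability $\lesssim\min(1,r/|z|)^2$. The probability that two events both occur is at most the geometric mean of their probabilities. Hence, by \eqref{pot},
\[
\mathbb E\,\mu\{y:|P(y-x)|\le r\}^2\lesssim\Big(\int\min\Big(1,\frac r{|y-x|}\Big)d\mu(y)\Big)^2\lesssim r^2L^2 .
\]
Summing over dyadic $r$, we can fix a rotation for which
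\[
\sum_P\int K_P^2\,d\mu\lesssim L^3|\mu| .
\]

Apply Lemma \ref{discard}, with the exponent $2$ in place of $s$, to each $P_*\mu$ at each scale $\rho=2^j\del\le4\del^\e$. The resulting masses of $\rho$-strips satisfy
\begin{equation}\label{cubes}
\sum_P\sum_S m_{P,\rho}(S)^3\lesssim\del^{-7\e}\rho\,|\mu| .
\end{equation}
Let $E_P(x)$ be the union over $\rho$ of the sets discarded at $P(x)$. It consists of $\lesssim L\del^{-2\e^3}$ intervals of length at most $2\beta$.

Say that a direction $e$ has type $i$ if $|e\cdot e_i|\ge1/\sqrt n$. For the maps $P$ with this index, the slopes $v_P(e)=(e\cdot u)/(e\cdot e_i)$ lie in $[-1/2,1/2]$. Choose $n-1$ of these maps, and one interval of $E_P(x)$ for each. The directions of type $i$ whose slopes are within $\beta$ of the chosen intervals form a set of diameter $O(\beta)$. Let $\E(x)$ contain one point of each such nonempty set. Then $\#\E(x)\lesssim\del^{-C\e^3}$. Moreover, for a suitable $C_0=C_0(n)$:

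\smallskip
$(*)$ \emph{if $e$ has type $i$ and $\dist(e,\E(x))>C_0\beta$, then at most $n-2$ of the maps $P$ with index $i$ satisfy $\dist(v_P(e),E_P(x))\le\beta$.}
\smallskip

STEP 2. We count triples. For a triangle with vertices $x,y,z\in B$, let $l$ and $l'$ be the lengths of its longest and shortest sides. Let $e$ be the direction of the longest side, and $\tau$ the height over that side. Call the triple \emph{flat} if $\tau+\del\le\del^\e l'$. All sides of a flat triple make an angle $O(\beta)$ with $e$. Call the triple \emph{exceptional} if it is flat and $e$ is within $C_0\beta$ of $\E(x)\cup\E(y)\cup\E(z)$. All other triples are \emph{regular}. We claim that
\begin{equation}\label{triples}
\iiint_{\rm regular}\frac{d\mu(x)\,d\mu(y)\,d\mu(z)}{(l+\del)(\tau+\del)}\lesssim\del^{-C\e}|\mu| .
\end{equation}

If a triple is not flat, then $\tau+\del\gtrsim\del^\e(l'+\del)$. The longest and the shortest sides share a vertex, so by \eqref{pot} such triples contribute $\lesssim\del^{-\e}L^2|\mu|$.

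Split the flat regular triples into $O(L^2)$ classes on which $l_0\le l<2l_0$ and $\rho/2<\tau+\del\le\rho=2^j\del$. Note that $\rho\le2\del^\e l\le4\del^\e$. Take a triple in one class, with $e$ of type $i$. Since $3(n-2)<3n-5$, property $(*)$ gives a single map $P$ for which $v_P(e)$ is at distance more than $\beta$ from $E_P(x)\cup E_P(y)\cup E_P(z)$.

There are at least $1/l$ slopes $v\in\rho\bbz$ with $|v-v_P(e)|\le2\rho/l$. None of them is discarded at any of the three points, because $2\rho/l\le4\del^\e<\beta$. For each such $v$, the points $P(x),P(y),P(z)$ lie in $O(1)$ consecutive $\rho$-strips of slope $v$. Therefore
\[
l_0^{-1}\,\mu^{\otimes3}(\text{the class})\lesssim\sum_P\sum_Sm_{P,\rho}(S)^3 .
\]
Together with \eqref{cubes}, this proves \eqref{triples}.

STEP 3. Slabs of zero mass need no attention. For any other slab, let $\pi$ be the normalized restriction of $\mu$ to it. Let $G$ be the set of $(\om,t)$ for which regular triples have $\pi^{\otimes3}$-measure at least $0.01$.

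By \eqref{belts}, the slabs containing a given triple form a set of measure $\lesssim\del^3(l+\del)^{-1}(\tau+\del)^{-1}$. So \eqref{triples} gives $\int_G(S_\del\mu)^3\lesssim\del^{-C\e}|\mu|$. Counting pairs in the same way and using \eqref{pot}, we get $\int(S_\del\mu)^2\lesssim L|\mu|$. H\"older's inequality now yields \eqref{broad}.

Let $(\om,t)\notin G$, so that exceptional triples have probability greater than $0.99$. Choose $x_0$ in the slab such that $(x_0,x,y)$ is flat with probability greater than $0.99$. Then choose $y_0$ in the slab such that
\[
W=\{x:(x_0,y_0,x)\text{ is flat}\}
\]
has $\pi(W)>0.99$. Let $\ell$ be the line through $x_0$ and $y_0$, with direction $e$. Since $|x_0-y_0|\ge\del^{1-\e}$, we have $|\om\cdot e|\le2\del^\e$. Every point of $W$ is within $O(\beta)$ of $\ell$.

With probability greater than $0.97$, a triple $(x,y,z)$ is exceptional, $x\in W$, and $(x_0,x,y)$ is flat. In that case the directions $e$, $x-x_0$, $x-y$, and the direction of the longest side of $(x,y,z)$ agree up to $O(\beta)$. So one of $x,y,z$ belongs to $W'=\{x':\dist(e,\E(x'))\le C\beta\}$. Thus $\pi(W')>0.32$ and $\pi(W\cap W')>1/4$.
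\end{proof}

\subsection{Proof of Theorem \ref{scale}}

Let $D(\del)$ be the best constant in the inequality $\|S_\del\mu\|_q^q\le D(\del)K^s|\mu|$. Since $|\mu|\le K$, we have $D(\del)\le\del^{-s}$. Let $K=1$ and apply Lemma \ref{narrow}.

For each direction $e$ in a maximal $\beta$-separated set, take the tubes with axis direction $e$ and semiaxes $2$ and $C\beta$, centered at the points of a cubic lattice of mesh $\beta$ in $e^\perp$. Call these tubes $U_j$ and their directions $\theta_j$. Let $\mu_j$ be the restriction of $\mu$ to
\[
\{x\in U_j:\dist(\theta_j,\E(x))\le C\beta\}.
\]
Each point $x$ is used $O(\#\E(x))$ times, so $\sum_j|\mu_j|\lesssim\del^{-C\e^3}|\mu|$. If the constants are large enough, then by \eqref{near}, for each $(\om,t)\notin G$ there is $j$ with $|\om\cdot\theta_j|\le C\beta$ and $S_\del\mu(\om,t)\le4S_\del\mu_j(\om,t)$.

Let $\mu_j'$ be the measure on $B$ obtained from $\mu_j$ by Lemma \ref{affine} with $T=U_j$. Then $\mu_j'(T')\lesssim\beta^{1-1/s}\psi(T')$ whenever $b'\ge\del/\beta$. Also $\beta\le h_{U_j}(\om)\lesssim\beta$ when $|\om\cdot\theta_j|\le C\beta$. Hence
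\[
\int_{|\om\cdot\theta_j|\le C\beta}(S_\del\mu_j)^q\lesssim\beta^{1-s}\|S_{\del/\beta}\mu_j'\|_q^q\lesssim D(\del/\beta)\,|\mu_j| .
\]
Summing over $j$, we obtain
\[
D(\del)\lesssim\del^{-C\e}+\del^{-C\e^3}D(\del^{1-\e^2}).
\]
Let $\kappa=\limsup_{\del\to0}\log D(\del)/\log(1/\del)\le s$. Then
\[
\kappa\le\max\{C\e,\ C\e^3+(1-\e^2)\kappa\},
\]
so $\kappa\le C\e$. As $\e$ is arbitrary, $\kappa\le0$. \hfill$\square$

\section{Weighted inequalities for the Radon transform}

Put $\gam=q/p'$. The condition $p<q$ is equivalent to $\gam<s$. We call $\sig$ \emph{$p$-admissible} if $\sig(T)^\gam\le\vp(T)$ for all tubes, that is, if $[\sig]\le1$.

\subsection{Preparations}

In this subsection $1<p<q$, and either $2<q<3$, or $n=2$ and $q=3$. The measure $\sig$ is $p$-admissible, and $\|f\|_p$ means $\|f\|_{L^p(\sig)}$. Put
\[
\lam(T)=\vp(T)^{-1/(\gam p)},
\]
so that $\|\lam(T)1_T\|_p\le1$. The following is a direct consequence of Lemma \ref{affine}.

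\begin{lemma}\label{rescale}
Let $f\ge0$ be supported in $T$, and put
\[
\sig'=\vp(T)^{-1/\gam}\Phi_*\sig,\qquad f'=\lam(T)^{-1}f\circ\Phi^{-1}.
\]
Then $\sig'$ is $p$-admissible, $f'$ is supported in $B$, and $\|f'\|_{L^p(\sig')}=\|f\|_p$. For $r\ge1$,
\[
\|R(f'\sig')\|_r^r=\Big(\frac{b^2}a\Big)^{r/q-1}\int_Z R(f\sig)^r\Big(\frac b{h_T(\om)}\Big)^{n+1-r}d\om\,dt .
\]
\end{lemma}

\begin{lemma}\label{local}
There is $r=r(p,q)>q$ such that, whenever $0\le\mu\le\sig|_B$ and $0<\del\le1$,
\[
\|R\mu\|_q^q+\|R\mu\|_r^r\lesssim|\mu|,\qquad\|R\mu-S_\del\mu\|_q\lesssim\del^c .
\]
\end{lemma}

\begin{proof}
Since $\gam<s$ and $1<s\le2$, we can choose $s_1>s$, with $s_1\le2$ if $n\ge3$, such that
\[
s/\gam\ge\max(1,\,2-2/s_1),\qquad (s-1)/\gam\ge1-1/s_1 .
\]
We have $\mu(T)\le a^{s/\gam}(b/a)^{(s-1)/\gam}$. As $\mu$ is supported in $B$, only tubes with $a\lesssim1$ matter. So the hypothesis of Theorem \ref{scale} holds for the exponent $q_1=s_1+1$ with $K\lesssim1$, and $\|S_\del\mu\|_{q_1}^{q_1}\lesssim\del^{-\e}|\mu|$.

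Fix $0<\theta<\min(1,s/\gam-1)$. By Plancherel's theorem and the Fourier expression for the energy \cite{Ma},
\begin{align*}
\|S_\del\mu-S_{\del/2}\mu\|_2^2&\lesssim\int|\hat\mu(\xi)|^2|\xi|^{1-n}(\del|\xi|)^\theta\,d\xi\\
&\lesssim\del^\theta\iint\frac{d\mu(x)\,d\mu(y)}{|x-y|^{1+\theta}}\lesssim\del^\theta|\mu| .
\end{align*}
For $2\le r<q_1$, H\"older's inequality gives $\|S_\del\mu-S_{\del/2}\mu\|_r^r\lesssim\del^{c(r)}|\mu|$ with $c(r)>0$. Also $\|S_1\mu\|_r^r\le|\mu|$. Summation over dyadic scales completes the proof.
\end{proof}

For $\Lam\ge2$, let
\[
T^*_\Lam=\{(\om,t):\ |t-x_T\cdot\om|\le h_T(\om)\le\Lam b\}.
\]
These are the hyperplanes that meet $T$ and are nearly parallel to its axis.

\begin{lemma}\label{bump}
Let $0\le f\le\lam(T)1_T$ and $G\subset T^*_\Lam$. Then
\[
\|R(f\sig)\|_{L^q(Z\setminus T^*_\Lam)}\lesssim\Lam^{-c},\qquad
\|R(f\sig)\|_{L^q(G)}\lesssim\Lam^{C}\big(|G|\,a/b^2\big)^c .
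\]
\end{lemma}

\begin{proof}
Lemmas \ref{rescale} and \ref{local} give $\int_{T_\Lam^*}R(f\sig)^r\lesssim\Lam^n(b^2/a)^{1-r/q}$. The second estimate follows by H\"older's inequality.

For the first, note that $R(f\sig)=0$ when $|t-x_T\cdot\om|>h_T(\om)$. Consider the region $\Omega_m=\{mb<h_T(\om)\le2mb\}$, where $2\le m\le a/b$. On it, $|\om\cdot e|$ is comparable to $mb/a$. Cut $T$ orthogonally to its axis into slices $X_l$ of length $a/m$. Each $X_l$ lies in a coaxial tube $T_l$ with semiaxes $2a/m$ and $2b$, and $h_{T_l}\le6b$ on $\Omega_m$. Applying Lemmas \ref{rescale} and \ref{local} to $T_l$, we get
\[
\int_{\Omega_m}R(1_{X_l}f\sig)^q\lesssim\Big(\frac{\lam(T)}{\lam(T_l)}\Big)^q\vp(T_l)^{-1/\gam}\sig(X_l).
\]
For $\om$ in this region, the projections of the slices lie in intervals of length $O(b)$ whose centers are $\gtrsim b$ apart. They therefore have bounded overlap. Since $\sum\sig(X_l)\le\vp(T)^{1/\gam}$ and $\vp(T_l)=2^s\vp(T)/m$, it follows that
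\[
\int_{\Omega_m}R(f\sig)^q\lesssim m^{-(q/p-1)/\gam}.
\]
Now sum over $m=2^j\Lam$.
\end{proof}

\begin{lemma}\label{close}
Let $D\ge\Lam\ge2$, and let $T,\tilde T$ be tubes with
\[
|T^*_\Lam\cap\tilde T^*_\Lam|\ge D^{-1}\max(b^2/a,\ \tilde b^2/\tilde a).
\]
Then $\tilde T\subset D^CT$ and $T\subset D^C\tilde T$.
\end{lemma}

\begin{proof}
Write $\preceq$ for an inequality up to a factor $D^C$. Let $\Omega$ be the set of $\om$ occurring in the intersection. The intersection has measure $\preceq|\Omega|\min(b,\tilde b)$, and $|\Omega|\preceq\min(b/a,\tilde b/\tilde a)$. So $b,a$ agree with $\tilde b,\tilde a$ up to factors $D^C$, and $b/a\preceq|\Omega|$.

Let $x\in\tilde T$. Then $|\om\cdot(x-x_T)|\preceq b$ on $\Omega$. Thus $|\Omega|\preceq b/|x-x_T|$, and so $|x-x_T|\preceq a$. Let $z$ be the component of $x-x_T$ orthogonal to $e$. On $\Omega$ we have $|\om\cdot e|\preceq b/a$, and hence $|\om\cdot z|\preceq b$. By \eqref{belts}, $|\Omega|\preceq(b/a)(b/|z|)$, so $|z|\preceq b$. This proves the first inclusion, and the second is symmetric.
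\end{proof}

For $H\ge1$, define
\[
\Gam_p(H)=\sup\{\|R(f\sig)\|_q:\ \sig\text{ is $p$-admissible},\ \|f\|_p\le1,\ 0\le f\le H1_B\}.
\]
This function is nondecreasing, and our aim is to show that it is bounded.

\begin{lemma}\label{start}
For every $\e>0$, we have $\Gam_p(H)\lesssim H^\e$.
\end{lemma}

\begin{proof}
If $F\subset B$, then
\[
\sig(F\cap T)\le\min\{\sig(F),\vp(T)^{1/\gam}\}\le\sig(F)^{1-\gam/s}\psi(T).
\]
Apply Theorem \ref{scale} and Lemma \ref{local} with $\del=H^{-C}$. Since $q-\gam=q/p$, we obtain
\[
\|R(\sig|_F)\|_q\lesssim H^{\e/2}\sig(F)^{1/p}+H^{-1}.
\]
Use this for the sets $\{2^j<f\le2^{j+1}\}$ with $1\le2^j<H$, and use Lemma \ref{local} on $\{f\le1\}$.
\end{proof}

Fix $p_1=(p+q)/2$. The next lemma uses this exponent to locate the essential part of $f$ on a few tubes.

\begin{lemma}\label{extract}
Let $M\ge\max\{2,\Gam_{p_1}(H)\}$, $0\le f\le H1_B$ and $\|f\|_p\le1$. Then $f=f_0+f_1+\dots+f_N$, where the terms are restrictions of $f$ to disjoint sets, $N\le M^C$, and $\|R(f_0\sig)\|_q\le1/M$. For $i\ge1$ there are tubes $T_i$ with
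\[
f_i\le M^C\lam(T_i)1_{T_i},\qquad\|f_i\|_p\ge M^{-C}.
\]
\end{lemma}

\begin{proof}
Put $\alpha=(p_1-p)/(p_1-1)\in(0,1)$, $\gam_1=q/p_1'$ and $\kappa=M^{-2p_1'}$. Then
\[
(1-\alpha)p_1+\alpha=p,\qquad 1-\alpha/p=\gam/\gam_1 .
\]
Start with $f_0=f$. Suppose that $\sig_1=\kappa^{-1}f_0^\alpha\sig$ is $p_1$-admissible. The function $g=\kappa^{1/p_1}f_0^{1-\alpha}$ satisfies $g\le H1_B$ and $\|g\|_{L^{p_1}(\sig_1)}\le1$, and $f_0\sig=M^{-2}g\sig_1$. Hence $\|R(f_0\sig)\|_q\le1/M$, and we stop.

Otherwise, choose a tube $T$ with $\sig_1(T)^{\gam_1}>\vp(T)$. Put $\bar\sig=\vp(T)^{-1/\gam}\sig|_T$ and $u=f_0/\lam(T)$. Then
\[
|\bar\sig|\le1,\qquad\int u^p\,d\bar\sig\le1,\qquad\int u^\alpha\,d\bar\sig>\kappa .
\]
Let $u_0=(2/\kappa)^{1/(p-\alpha)}$. The set $\{u>u_0\}$ contributes at most $\kappa/2$ to the last integral. Let the next $f_i$ be the restriction of $f_0$ to $T\cap\{u\le u_0\}$, and remove it from $f_0$. By H\"older's inequality, $\|f_i\|_p\ge(\kappa/2)^{1/\alpha}$. Since $\sum\|f_i\|_p^p\le1$, the process ends after at most $M^C$ steps.
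\end{proof}

\begin{lemma}\label{recur}
If $M\ge\max\{2,\Gam_{p_1}(H)\}$ and $J\ge2$, then
\begin{equation}\label{rec}
\Gam_p(H)\le(1+C/J)\,\Gam_p(M^{CJ})+C/M .
\end{equation}
\end{lemma}

\begin{proof}
Decompose $f$ as in Lemma \ref{extract}.

STEP 1. We separate the transforms of distant pieces. By Lemma \ref{bump}, we can choose $\Lam$ and then $D\ge\Lam$, both fixed powers of $M$, with the following property. Write $T_i^*=(T_i)^*_\Lam$. The $L^q$ norm of $R(f_i\sig)$ is at most $1/(MN^2)$ on $Z\setminus T_i^*$, and also on each subset of $T_i^*$ of measure at most $D^{-1}b_i^2/a_i$.

Let $\rho=D^C$ be the factor in Lemma \ref{close}. Call $i$ and $j$ \emph{adjacent} if $T_i\subset\rho T_j$ and $T_j\subset\rho T_i$. Obtain $G_i$ from $T_i^*$ by deleting all $T_j^*$ for which $j$ is not adjacent to $i$ and $b_j^2/a_j\le b_i^2/a_i$. Then $G_i\cap G_j=\emptyset$ unless $i$ and $j$ are adjacent. By Lemma \ref{close},
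\begin{equation}\label{tails}
\sum_{i=1}^N\|R(f_i\sig)\|_{L^q(Z\setminus G_i)}\le1/M .
\end{equation}

STEP 2. We break long chains of adjacent tubes. For $u\in[0,J)^2$, let $I_u$ be the set of $i\ge1$ such that
\[
\log_\rho a_i-u_1,\ \ \log_\rho b_i-u_2\ \in\ J\bbz+[0,J-1).
\]
If $u$ is uniformly distributed, each $i$ belongs to $I_u$ with probability $(1-1/J)^2$. By Minkowski's inequality, some $I=I_u$ satisfies
\begin{equation}\label{shift}
\Big\|\sum_{i=1}^NR(f_i\sig)\Big\|_q\le(1-1/J)^{-2}\Big\|\sum_{i\in I}R(f_i\sig)\Big\|_q .
\end{equation}

Let $\C$ be a connected component of the adjacency graph on $I$. Corresponding semiaxes of adjacent tubes differ by a factor at most $\rho$. By the choice of $I$, throughout $\C$ they differ by a factor at most $Q=\rho^J$.

Take any member of $\C$, and call it $T_1$. If $i,j\in\C$ are adjacent, the sine of the angle between their axes is at most $\rho b_i/a_j\le\rho Q^2b_1/a_1$. So the sine of the angle between the axes of $T_1$ and of any $T_i$, $i\in\C$, is at most $N\rho Q^2b_1/a_1$. It follows that
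\[
T_i-x_{T_i}\subset3N\rho Q^3\,(T_1-x_{T_1}).
\]
For adjacent $i,j$ we also have $x_{T_j}-x_{T_i}\in\rho(T_i-x_{T_i})$. Adding these relations along a path, we find that
\begin{equation}\label{cluster}
T_i\subset\rho_1T_j\quad\text{for all }i,j\in\C,\qquad\rho_1=6N^2\rho^2Q^3\le M^{CJ}.
\end{equation}

STEP 3. We rescale each component. Put
\[
f_\C=\sum_{i\in\C}f_i,\qquad G_\C=\bigcup_{i\in\C}G_i,\qquad U=\rho_1T_1 .
\]
By \eqref{cluster}, $f_\C$ is supported in $U$, and $h_U(\om)\le\rho_1\Lam Q\,b_U$ on $G_\C$. Let $V\supset U$ be the tube with the same center and axis, and with
\[
b_V=J\rho_1\Lam Q\,b_U,\qquad a_V=\max(a_U,b_V).
\]
Then $h_V(\om)\le(1+1/J)b_V$ on $G_\C$. Also $f_\C\le M^{CJ}\lam(V)$ and $\|f_\C\|_p\ge M^{-C}$. Apply Lemma \ref{rescale}, with $r=q$, to the tube $V$ and the function $f_\C/\|f_\C\|_p$. This gives
\[
\|R(f_\C\sig)\|_{L^q(G_\C)}\le(1+1/J)^n\,\Gam_p(M^{CJ})\,\|f_\C\|_p .
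\]
The sets $G_\C$ are disjoint, and $\sum_\C\|f_\C\|_p^q\le\sum_\C\|f_\C\|_p^p\le1$. By \eqref{tails},
\[
\Big\|\sum_{i\in I}R(f_i\sig)\Big\|_q\le(1+1/J)^n\,\Gam_p(M^{CJ})+1/M .
\]
Combining this with \eqref{shift} and the bound for $f_0$, we obtain \eqref{rec}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{pf}

STEP 1. We prove necessity. The function $R(\sig|_T)(\om,\cdot)$ has integral $\sig(T)$ and is supported in an interval of length $2h_T(\om)$. By H\"older's inequality,
\[
\|R(\sig|_T)\|_q^q\ge\sig(T)^q\int(2h_T(\om))^{-s}d\om\gtrsim\sig(T)^q/\vp(T).
\]
For $q\le2$ we used $h_T\le a$. For $q>2$ we used that $h_T\le2b$ on a set of measure $\gtrsim b/a$. Taking $f=1_T$ in \eqref{ineq} gives $[\sig]\lesssim\mathcal N$.

For sufficiency we may assume, by homogeneity, that $\sig$ is $p$-admissible. By monotone convergence, we may assume that $f$ is bounded and has compact support.

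STEP 2. Let $q\le2$. This case is classical potential theory. Put $\mu=f\sig$ and $I\mu(x)=\int|x-y|^{-1}d\mu(y)$. Since $s\le1$, Jensen's inequality gives
\[
\|S_\del\mu\|_q^q\lesssim\iint S_{2\del}\mu(\om,x\cdot\om)^s\,d\om\,d\mu(x)\lesssim\int(I\mu)^sf\,d\sig\le\|I\mu\|^s_{L^{sp'}(\sig)}\|f\|_p .
\]
We have $\sig(B(x,r))\le r^d$ with $d=s/\gam\in(1,p')$. Let $\mathcal M$ be the centered maximal operator of $\sig$, which is bounded on $L^p(\sig)$. As in \cite{He},
\[
I\mu(x)\lesssim r^{d-1}\mathcal Mf(x)+r^{d/p'-1}\|f\|_p\qquad(r>0).
\]
Optimize in $r$ and note that $1/d-1/p'=1/(sp')$. This gives $\|I\mu\|_{L^{sp'}(\sig)}\lesssim\|f\|_p$. Now let $\del\to0$.

STEP 3. Let $q>2$. We use Lemma \ref{recur} twice. First fix $J$ so that $1+C/J\le2$ in \eqref{rec}, and take $M=H^{1/(2CJ)}$. By Lemma \ref{start}, applied to $p_1$, this choice is allowed for large $H$. Thus $\Gam_p(H)\le2\Gam_p(\sqrt H)+C$, and iteration gives
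\[
\Gam_p(H)\lesssim\log(2H).
\]

This bound holds for every $p\in(1,q)$, and in particular for $p_1$. For large $H$ we may therefore take $M=(\log H)^2$ and $J=(\log H)^{1/2}$. Then $M^{CJ}\le\sqrt H$, and
\[
\Gam_p(H)\le\big(1+C(\log H)^{-1/2}\big)\Gam_p(\sqrt H)+C(\log H)^{-2}.
\]
Along $H=2^{2^j}$ both error terms are summable, so $\Gam_p$ is bounded. Finally, apply Lemma \ref{rescale} with $r=q$ and with $T$ a ball containing the support of $f$. Since $h_T\equiv b$, we obtain
\[
\|R(f\sig)\|_q\le\sup_H\Gam_p(H)\,\|f\|_p . \eqno\square
\]

\subsection{The dual transform}

For a Borel function $g\ge0$ on $Z$, put $R^*g(x)=\int g(\om,x\cdot\om)\,d\om$. The following is an analogue of Adams' trace theorem \cite{Ad}.

\begin{theorem}\label{dual}
Let $3/2<p<q<\infty$; if $n=2$, the value $p=3/2$ is allowed too. Let $\sig$ be a locally finite Borel measure. Then $R^*$ is bounded from $L^p(Z)$ to $L^q(\sig)$ if and only if there is $A<\infty$ such that, for all tubes,
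\begin{equation}\label{trace}
\sig(T)^{1/q}\le
\begin{cases}A\,a^{1-1/p}\,b^{2/p-1}&\text{if }p\le2,\\ A\,a^{1/p}&\text{if }p\ge2.\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
Apply Theorem \ref{main} to the pair $(q',p')$, and use the duality relation $\int(R^*g)f\,d\sig=\int_Zg\,R(f\sig)$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

In (a) and (b) we use that a two-dimensional section of a tube lies in a $2a\times2b$ rectangle.

(a) Let $\sig$ be the natural measure on the four-corner Cantor set, placed in a plane. It is a product $\nu\times\nu$ with $\nu(I)\lesssim|I|^{1/2}$. Hence $\sig(T)\lesssim\sqrt{ab}$, and \eqref{test} holds for $p=q\le3$. Almost every projection of this set has length zero \cite{Ma}, so $\|R\sig\|_q=\infty$.

(b) Let $\sig$ be the area measure on a two-dimensional unit disc. Then $\sig(T)\lesssim\min(a,1)\min(b,1)$. Since $\gam\ge s-1\ge1$, condition \eqref{test} holds. But $\|R\sig\|_q^q=c\int(\om_1^2+\om_2^2)^{-s/2}d\om=\infty$.

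(c) We adapt the use of lattice points on spheres from \cite{SS}. Let $r$ be a large integer, and consider pairs $u,v\in\{1,\dots,r^8\}^7$. By the pigeonhole principle, $\gtrsim r^{64}$ of these pairs have the same values of $|u|^2$, $u\cdot v$ and $|v|^2$. For such pairs, take the points
\[
(j,\,u+jv)\in\bbz^8,\qquad1\le j\le r .
\]
There are $\lesssim r^{64}$ such points, and $\gtrsim r^{64}$ distinct lines contain $r$ of them each. The points with a given $j$ lie on a sphere, so no three of them are collinear.

Map the points to the plane by $(j,y)\mapsto(j/r+\xi_1\cdot y,\ \xi_2\cdot y)$, where $\xi_1,\xi_2\in r^{-A}\bbz^7$ and $|\xi_1|,|\xi_2|\le r^{-11}$. We want distinct points to stay distinct, and noncollinear triples to stay noncollinear. This requires $(\xi_1,\xi_2)$ to avoid the zeros of $O(r^{192})$ nonzero polynomials of degree at most $2$. It is possible if $A$ is a large absolute integer.

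The image $P$ is a bounded subset of $r^{-A}\bbz^2$. Hence the points of $P$ within $2b_0$ of any line are collinear, where $b_0=r^{-2A-1}$. A collinear subset of $P$ has at most two points for each $j$. So it has $\lesssim1+r\min(a,1)$ points if its diameter is $O(a)$.

Note that $s-1<\gam<s$. Put $\del=r^{-\gam}$ and $w=r^{-s}$. Let $\sig$ give mass $w$, uniformly spread, to each disc $B(x,\del)$ with $x\in P$. We check that $\sig(T)\lesssim a^{1/\gam}b^{(s-1)/\gam}$ when $q$ is large.
\begin{itemize}
\item If $b\ge b_0$, then $\sig(T)\lesssim r^{64-s}\le b_0^2$, which suffices.
\item If $\del\le b\le b_0$, then
\[
\sig(T)\lesssim w(1+r\min(a,1))\lesssim rw\,a^{1/\gam}=a^{1/\gam}\del^{(s-1)/\gam}.
\]
\item If $b<\del$, enlarge to $\del$ each semiaxis that is smaller than $\del$, and count discs as in the previous case. The tube $T$ occupies a fraction $\lesssim(b/\del)\min(a/\del,1)$ of each disc. This suffices because $1/\gam\le1$ and $(s-1)/\gam\le1$.
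\end{itemize}
Thus $[\sig]\lesssim1$, uniformly in $r$.

Each of the $\gtrsim r^{64}$ lines yields a subset of $Z$ of measure $\gtrsim\del^2$ on which $R\sig\gtrsim rw/\del$. These subsets are disjoint, since $\del\le b_0$. Using $\del^{s-1}=(rw)^\gam$, we get
\[
\|R\sig\|_q^q\gtrsim r^{64}(rw)^{q/p},\qquad\|1\|_p^q\lesssim(r^{64}w)^{q/p}.
\]
Hence $\mathcal N^q\gtrsim r^{64-63q/p}$, which tends to infinity with $r$. \hfill$\square$

\section{Some generalizations and open problems}

{\bf 1.} Theorem \ref{dual} also holds for the Funk transform $F$, which averages over great subspheres of $S^n$. Tubes are then $b$-neighborhoods of geodesic arcs of length $a$, where $b\le a\le1$. To see this, split $\sig$ into finitely many pieces supported in small caps, and use the coordinates
\[
\theta=\frac{(x,1)}{\sqrt{1+|x|^2}},\qquad\xi=\frac{(\om,-t)}{\sqrt{1+t^2}} .
\]
For $|x|\le1$, $|t|\le1$ and $g\ge0$, the quantities $Fg(\theta)$ and $d\xi$ are comparable to $R^*g(x)$ and $d\om\,dt$. Thus \eqref{trace} describes all $\sig$ for which $F$ maps $L^p(S^n)$ to $L^q(\sig)$.

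{\bf 2.} For $q\le2$, Steps 1 and 2 of Section \ref{pf} apply to the $k$-plane transform, with the kernel $|x-y|^{k-n}$ and with $\vp(T)=a^{(n-k)(q-1)}$. We do not know a criterion when $k<n-1$ and $q>2$.

{\bf 3.} The measure in Theorem \ref{sharp}(b) is detected by testing on flat ellipsoids. We do not know whether testing on all ellipsoids suffices when $n\ge3$ and $3\le q\le n+1$. In the plane every ellipse is a tube. There the criterion holds for all $p<q$ when $q\le3$, and fails for some $p<q$ when $q$ is large. The intermediate values of $q$ remain open.

{\bf 4.} Theorem \ref{sharp}(a) shows that on the diagonal $p=q$, which is the setting of \cite{Ru}, the answer depends on more than the masses of tubes. A geometric description of all admissible weights in that case would be of interest.

\begin{thebibliography}{99}

\bibitem{Ad} D. R. Adams, \emph{A trace inequality for generalized potentials}, Studia Math. \textbf{48} (1973), 99--105.

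\bibitem{BG} J. Bourgain and L. Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. \textbf{21} (2011), 1239--1295.

\bibitem{Ch1} M. Christ, \emph{Estimates for the $k$-plane transform}, Indiana Univ. Math. J. \textbf{33} (1984), 891--910.

\bibitem{Ch2} M. Christ, \emph{Quasiextremals for a Radon-like transform}, arXiv:1106.0722.

\bibitem{DOV} D. D\c{a}browski, T. Orponen, and M. Villa, \emph{Integrability of orthogonal projections, and applications to Furstenberg sets}, arXiv:2107.04471.

\bibitem{DO} C. Demeter and W. O'Regan, \emph{Incidence estimates for quasi-product sets and applications}, arXiv:2511.15899.

\bibitem{Dr} S. W. Drury, \emph{Generalizations of Riesz potentials and $L^p$ estimates for certain $k$-plane transforms}, Illinois J. Math. \textbf{28} (1984), 495--512.

\bibitem{Gr} P. T. Gressman, \emph{Testing conditions for multilinear Radon-Brascamp-Lieb inequalities}, arXiv:2201.12201.

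\bibitem{He} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. \textbf{36} (1972), 505--510.

\bibitem{Li} B. Liu, \emph{Mixed-norm of orthogonal projections and analytic interpolation on dimensions of measures}, arXiv:2203.02973.

\bibitem{Ma} P. Mattila, \emph{Fourier Analysis and Hausdorff Dimension}, Cambridge University Press, 2015.

\bibitem{MW} B. Muckenhoupt and R. Wheeden, \emph{Weighted norm inequalities for fractional integrals}, Trans. Amer. Math. Soc. \textbf{192} (1974), 261--274.

\bibitem{OS} D. M. Oberlin and E. M. Stein, \emph{Mapping properties of the Radon transform}, Indiana Univ. Math. J. \textbf{31} (1982), 641--650.

\bibitem{OSh} T. Orponen and P. Shmerkin, \emph{Projections, Furstenberg sets, and the $ABC$ sum-product problem}, arXiv:2301.10199.

\bibitem{RW} K. Ren and H. Wang, \emph{Furstenberg sets estimate in the plane}, arXiv:2308.08819.

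\bibitem{Ru} B. Rubin, \emph{Weighted norm inequalities for $k$-plane transforms}, arXiv:1207.5180.

\bibitem{SS} J. Solymosi and M. Stojakovi\'c, \emph{Many collinear $k$-tuples with no $k+1$ collinear points}, Discrete Comput. Geom. \textbf{50} (2013), 811--820.

\bibitem{Ta} T. Tao, \emph{The Bochner--Riesz conjecture implies the restriction conjecture}, Duke Math. J. \textbf{96} (1999), 363--375.

\bibitem{WW} H. Wang and S. Wu, \emph{Two-ends Furstenberg estimates in the plane}, arXiv:2509.21869.

\bibitem{Yi} G. Yi, \emph{A full characterization of finite mixed-norm ranges of orthogonal line projections in $\bbr^d$}, arXiv:2612.02710.

\end{thebibliography}

\end{document}
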